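\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}^n}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}^{2,\infty}}
\newcommand{\E}{\mathrm{E}_\infty}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\set}{\setminus}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
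\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}

\begin{document}

\title[Absolute minimisers with arbitrary data]{Second order absolute minimisers with arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$\infty$-Bilaplacian; absolute minimisers; Calculus of Variations in $L^\infty$; Runge approximation; Baire category.}

\begin{abstract}
Let $\Om\sub\R^n$, $n\geq2$, be any bounded open set. We study the functional
\[
\E(u,\mO):=\|\F(\cdot,\De u)\|_{L^\infty(\mO)}
\]
with $u$ and $\D u$ prescribed on $\p\Om$, where $\F$ need only be measurable in $x$. For all boundary data with bounded Laplacian, we construct a global minimiser which also minimises on every open subset whose boundary is a nullset, and on every regular open subset. If $\Om$ is connected, then for an open and dense set of data the minimiser is unique, minimises on all open subsets, and satisfies $\F(\cdot,\De u_\infty)=e_\infty\sgn(f_\infty)$ with $f_\infty\in L^1(\Om)$ harmonic. The same holds on $C^1$ domains for all data whose Laplacian has vanishing mean oscillation at the boundary. Both uniqueness and this formula fail for a cubic polynomial on a cube and for a piecewise cubic function on a ball.
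\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, let $\Om\sub\R^n$ be a bounded open set and let $\F:\Om\times\R\to\R$ be given. This paper concerns the supremal functional
\begin{equation}\label{1.1}
\E(u,\mO):=\big\|\F(\cdot,\De u)\big\|_{L^\infty(\mO)},\qquad \mO\sub\Om\text{ measurable},
\end{equation}
defined on the Fr\'echet space
\[
\W(\Om):=\bigcap_{1<p<\infty}\big\{u\in W^{2,p}(\Om):\De u\in L^\infty(\Om)\big\}.
\]
For open $\mO\sub\Om$ we put $\W_0(\mO):=\W(\mO)\cap W_0^{2,2}(\mO)$, and we extend the elements of this space by zero. Boundary data $u_0\in\W(\Om)$ determine the class $\W_{u_0}(\Om):=u_0+\W_0(\Om)$ and the least energy
\[
e_\infty=e_\infty(u_0):=\inf\big\{\E(u,\Om):u\in\W_{u_0}(\Om)\big\}.
\]
A function attaining $e_\infty$ can be far from optimal on a subdomain, and so one asks for more.

\begin{definition}[Absolute minimisers]\label{def1}
A function $u\in\W(\Om)$ is \emph{minimal on} an open set $\mO\sub\Om$ if
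\[
\E(u,\mO)\leq\E(u+\phi,\mO)\qquad\text{for all }\phi\in\W_0(\mO).
\]
It is a \emph{second order absolute minimiser} if it is minimal on every open $\mO\sub\Om$.
\end{definition}

Katzourakis and Moser \cite{KM1} proved that there is exactly one global minimiser $u_\infty\in\W_{u_0}(\Om)$, that it is absolute, and that
\begin{equation}\label{rep}
\F(\cdot,\De u_\infty)=e_\infty\sgn(f_\infty)\quad\text{a.e.\ on }\Om
\end{equation}
for a harmonic function $f_\infty\in L^1(\Om)$. They assumed that $\Om$ is connected with $C^{1,1}$ boundary and that $\De u_0\in C(\overline\Om)$, and they left the existence problem open when $\De u_0$ is merely bounded. Our aim is to treat all boundary data on all bounded open sets.

Throughout, we assume that for some $c>0$
\begin{equation}\label{F}
\left\{\ \begin{aligned}
&\F(\cdot,\xi)\text{ is measurable for every }\xi,\text{ and }\F(\cdot,0)=0,\\
&c\,(\xi-\eta)\leq\F(x,\xi)-\F(x,\eta)\leq(\xi-\eta)/c\quad\text{for }x\in\Om,\ \eta\leq\xi.
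\end{aligned}\right.
\end{equation}
In \cite{KM1}, $\F$ is in addition of class $C^2$, with $\F\F_{\xi\xi}$ bounded below. We call an open set $\mO\sub\Om$ \emph{solid} if
\[
\mL\big((\Om\cap\inter\overline{\mO})\set\mO\big)=0,
\]
where $\mL$ is the Lebesgue measure. Thus $\Om$ is solid, as is every open $\mO$ with $\mL(\Om\cap\p\mO)=0$ and every $\mO$ which equals the interior of its closure. Our main result is the following.

\begin{theorem}[Existence for arbitrary data]\label{existence}
Let $\Om\sub\R^n$ be bounded and open and let $\F$ satisfy \eqref{F}. For every $u_0\in\W(\Om)$ there exists $u_\infty\in\W_{u_0}(\Om)$ which is minimal on every solid open subset of $\Om$. In particular, $u_\infty$ is a global minimiser, and
\begin{equation}\label{closure}
\E\big(u_\infty,\Om\cap\overline\mO\big)\leq\E\big(u_\infty+\phi,\Om\cap\overline\mO\big)
\end{equation}
for all open $\mO\sub\Om$ and all $\phi\in\W_0(\mO)$.

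Moreover, given any countable family $\mathscr C$ of open subsets of $\Om$, the function $u_\infty$ can be chosen to be minimal on every member of $\mathscr C$ as well.
\end{theorem}

This solves the existence problem for all data if the energy is measured on the closure of the test set. It falls short of Definition \ref{def1} in one respect: we do not prove minimality on \emph{all} non-solid open sets at once. Such sets have boundaries of positive measure. We do not know whether the restriction can be removed for arbitrary data.

The restriction disappears, and uniqueness holds, when the least energy is not forced by the data near $\p\Om$ alone. To express this, we define the \emph{boundary energy}
\[
b_\infty=b_\infty(u_0):=\inf\big\{\E(w,\Om\set K):w\in\W_{u_0}(\Om),\ K\sub\Om\text{ compact}\big\}.
\]
Clearly $b_\infty\leq e_\infty$.

\begin{theorem}[Uniqueness, structure and approximation]\label{structure}
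Let $\Om\sub\R^n$ be bounded, open and connected, let $\F$ satisfy \eqref{F} and let $u_0\in\W(\Om)$.
\begin{enumerate}[label={\rm(\Roman*)}]
\item If $b_\infty<e_\infty$, then there is exactly one global minimiser $u_\infty\in\W_{u_0}(\Om)$. It is a second order absolute minimiser, and \eqref{rep} holds for a harmonic function $f_\infty\in L^1(\Om)\set\{0\}$.

\item If $b_\infty<e_\infty$ and $\F\in C^2(\Om\times\R)$, then $u_\infty$ is locally of class $C^{3,\alpha}$, for all $\alpha\in(0,1)$, outside the nullset $\Gamma_\infty:=f_\infty^{-1}(\{0\})$.

\item Let $b_\infty<e_\infty$, and let $u_p\in u_0+W_0^{2,2}(\Om)$, $p\in\N$, satisfy
\[
\limsup_{p\to\infty}\|\F(\cdot,\De u_p)\|_{L^p(\Om)}\leq e_\infty,
\]
as minimisers of the $L^p$ energies do. Then $u_p\to u_\infty$ strongly in $W^{2,q}(\Om)$ for all $q<\infty$.

\item The data with $b_\infty<e_\infty$ form an open and dense subset of $\W(\Om)$. If instead $b_\infty=e_\infty>0$, then $u_0$ is a limit in $\W(\Om)$ of data with infinitely many global minimisers.
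\end{enumerate}
\end{theorem}

Hence, among data with $e_\infty>0$, the inequality $b_\infty<e_\infty$ characterises uniqueness which is stable under perturbation. It can be verified under much weaker hypotheses than those of \cite{KM1}. Let $d:=\dist(\cdot,\p\Om)$ and $B_x:=\mB_{d(x)/2}(x)$.

\begin{corollary}\label{cor}
Let $\Om\sub\R^n$ be a bounded connected open set with $C^1$ boundary and let $\F$ satisfy \eqref{F}. Suppose that $u_0\in\W(\Om)$ and
\begin{equation}\label{VMO}
\fint_{B_x}\Big|\De u_0-\fint_{B_x}\De u_0\Big|\longrightarrow0\qquad\text{as }d(x)\to0.
\end{equation}
Then $b_\infty=0$. Consequently there is a unique global minimiser, and it is a second order absolute minimiser. It is harmonic if $e_\infty=0$, and has the properties {\rm(I)--(III)} otherwise.
\end{corollary}

Condition \eqref{VMO} does not require $\De u_0$ to have a limit at any boundary point. Our last result shows that in Corollary \ref{cor} we can replace neither ``$C^1$'' by ``Lipschitz'' nor \eqref{VMO} by boundedness. It also shows that no formula like \eqref{rep} can accompany Theorem \ref{existence}.

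\begin{theorem}[Failure of uniqueness and of the sign structure]\label{failure}
Let $\F(x,\xi)=\xi$.
\begin{enumerate}[label={\rm(\Roman*)}]
\item Let $\Om$ be the cube $(0,1)^n$ or the unit ball centred at $(0,1,0,\dots,0)$, and let
\[
u_0(x):=\tfrac14\,x_1|x_1|\,(2-x_2).
\]
Then $\W_{u_0}(\Om)$ contains uncountably many functions which are minimal on every solid open set and on every open $\mO\Subset\Om$. No global minimiser satisfies \eqref{rep} with a harmonic $f_\infty\in L^1(\Om)$.

\item Let $\Om=\mB_1(0)$. There are data $u_0\in\W(\Om)$ with $e_\infty=1$ which admit exactly one second order absolute minimiser, and this function is harmonic on $\mB_{1/2}(0)$.
\end{enumerate}
\end{theorem}

We now place these results in context. Absolute minimisers go back to Aronsson \cite{A}, and for scalar first order problems their existence and uniqueness are well understood; see e.g.\ \cite{BJW,J}. The systematic study of second order problems began with \cite{KP,KM1}. The theorem of \cite{KM1} has since been extended to semilinear operators \cite{KM2}, to supremands with lower order terms \cite{KM3} and to elliptic systems \cite{CKM1}. The uniqueness and structure theorems of \cite{KM3,CKM1} require a $C^2$ boundary and data of class $C^2$ on it. In \cite{CKM1} these requirements are believed to be technical; Theorem \ref{failure} shows that neither can simply be dropped. For general data, the closest result known to us is due to Carano, Katzourakis and Moser \cite{CKM2}. For a broad class of supremands, they use the Baire category method of Dacorogna and Marcellini \cite{DM} to obtain functions which are minimal with respect to compactly supported variations. As they point out, these functions are not global minimisers.

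Several of our ideas come from the theory of extremal quasiconformal mappings \cite{GL}, whose linearised version has $\bar\p$ in place of $\De$. Part (I) of Theorem \ref{structure} is the analogue of Strebel's frame mapping criterion \cite{S}, and it is proved by means of what is called there a Hamilton sequence. The openness and density in part (IV) correspond to a theorem of Lakic \cite{L}. The use of Runge's theorem to force rigidity, and the phenomenon in Theorem \ref{failure}(II), originate with Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}. The slack set defined below corresponds to the landslide set of Yao \cite{Y}, and absolute minimality to the local extremality of Sheretov \cite{Sh}. We are not aware of a counterpart of Theorem \ref{existence} in that theory.

The proof of Theorem \ref{existence} does not use $L^p$ approximation. An improvement of a global minimiser can only take place on the open set where some minimiser stays below the least energy. If this set is the whole domain, we show that a generic minimiser has a unique continuation property which prevents improvements. Otherwise we minimise again on the components of this set. An ordering argument of Br\'ezis--Browder type \cite{BB} brings the process to an end.

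\section{Proofs}

We begin with some standard facts (see e.g.\ \cite{GT}). Let $\Phi$ be the fundamental solution of the Laplacian, so that $\De\Phi=\delta_0$, and let $\mO$ be a bounded open set.

\begin{enumerate}[label=(\alph*)]
\item If $g\in L^\infty(\R^n)$ has bounded support, then $\Phi*g$ lies in $C^1(\R^n)$ and, by the Calder\'on--Zygmund estimates, in $W^{2,p}_{\mathrm{loc}}(\R^n)$ for all $p<\infty$. If $g_k\wstar g$ in $L^\infty$, with supports in a fixed bounded set, then $\Phi*g_k\to\Phi*g$ in $C^1_{\mathrm{loc}}(\R^n)$.

\item Every $\phi\in W_0^{2,2}(\mO)$ satisfies $\phi=\Phi*\De\phi$. If $\De\phi$ is bounded, then $\phi\in\W_0(\mO)$, and we use its $C^1$ representative on $\R^n$. Both $\phi$ and $\De\phi$ vanish a.e.\ outside $\mO$. If $W$ is a component of $\mO$, then $\chi_W\phi\in\W_0(W)$.

\item On $W_0^{2,2}(\mO)$, the norm is equivalent to $\|\De\phi\|_{L^2}$. Hence $\De W_0^{2,2}(\mO)$ is closed in $L^2(\mO)$. By Weyl's lemma, its orthogonal complement consists of the harmonic functions in $L^2(\mO)$.
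\end{enumerate}

Let $\G_t(x):=\F(x,\cdot)^{-1}(t)$. By \eqref{F}, $\G_t$ is measurable, $\G_0=0$ and
\begin{equation}\label{G}
c\,(t-s)\leq\G_t-\G_s\leq(t-s)/c\qquad\text{for }s\leq t.
\end{equation}
For $t\geq0$ and measurable $A\sub\Om$ we have
\begin{equation}\label{level}
\E(u,A)\leq t\quad\Longleftrightarrow\quad\G_{-t}\leq\De u\leq\G_t\ \text{ a.e.\ on }A.
\end{equation}

Let $v\in\W(\Om)$ and let $V\sub\Om$ be open. We equip $v+\W_0(V)$ with the uniform distance. By weak* compactness, (a)--(c) and \eqref{level}, the sublevel sets of $\E(\cdot,V)$ in this space are convex and compact, and every $\E(\cdot,A)$ is lower semicontinuous on them. Therefore
\[
e(v,V):=\min\big\{\E(u,V):u\in v+\W_0(V)\big\}
\]
exists, and the set $\mM(v,V)$ of minimisers is convex and compact. We define the \emph{slack set}
\[
U(v,V):=\bigcup\big\{\mO\sub V\text{ open}:\ \E(w,\mO)<e(v,V)\text{ for some }w\in\mM(v,V)\big\}.
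\]

The following lemma supplies the sets on which we will prescribe the sign of a harmonic function.

\begin{lemma}\label{boxes}
Let $A\sub\R^n$ be bounded, open and connected, let $\lambda:A\to[0,1]$ be measurable and let $Z\sub A$ have positive measure. There exist sets $P_k^+,P_k^-\sub A$, $k\geq2$, such that $P_k^+\cap P_k^-=\emptyset$, each is a finite union of disjoint closed boxes, and the open sets $H_k:=A\set(P_k^+\cup P_k^-)$ are connected. Moreover,
\[
\chi_{P_k^+}\wstar\lambda\ \text{ in }L^\infty(A),\qquad\mL(H_k)\to0,\qquad\mL(Z\cap H_k)>0.
\]
\end{lemma}

\begin{proof}
Take the closed cubes of the grid of side $1/k$ which lie in $A$. If any of them meet $Z$ in a set of positive measure, discard one that does. Cut each remaining cube $q$ into two boxes, of volumes $\int_q\lambda$ and $\int_q(1-\lambda)$. Drop the degenerate boxes and shrink the others about their centres by the factor $1-1/k$. The boxes of the first kind form $P_k^+$ and those of the second kind form $P_k^-$.

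The statements about $\mL(H_k)$ and $\mL(Z\cap H_k)$ are immediate, and the weak* convergence follows by testing with uniformly continuous functions. Since $n\geq2$, a path in $A$ can be diverted around each box along the boundary of a slightly larger one. Hence $H_k$ is connected.
\end{proof}

The next result is the core of the existence proof.

\begin{proposition}[Generic unique continuation]\label{generic}
Let $v\in\W(\Om)$ and let $W\sub\Om$ be open and connected, with $U(v,W)=W$. Let $Z\sub W$ have positive measure. Then the functions $u\in\mM(v,W)$ with the property
\begin{equation}\label{UC}
w\in\mM(v,W),\ \ w=u\text{ a.e.\ on }Z\quad\Longrightarrow\quad w=u
\end{equation}
form a dense $G_\delta$ subset of $\mM(v,W)$.
\end{proposition}

\begin{proof}
Write $\mM:=\mM(v,W)$ and $e:=e(v,W)$. Since the slack set is non-empty, $e>0$. After removing a nullset from $Z$, we may assume that all its points are density points. Then a continuous function which vanishes a.e.\ on $Z$ vanishes everywhere on $Z$. For $\e>0$ let
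\[
\mA_\e:=\big\{u\in\mM:\text{ some }w\in\mM\text{ satisfies }w=u\text{ on }Z\text{ and }\sup|w-u|\geq\e\big\}.
\]
This set is closed because $\mM$ is compact. Property \eqref{UC} fails exactly on $\bigcup_j\mA_{1/j}$. By Baire's theorem, it suffices to show that $\mM\set\mA_\e$ is dense.

\smallskip
\noindent\emph{Step 1: reduction to a function with slack.} Let $M:=2e/c$, so that $|\De u-\De w|\leq M$ for all $u,w\in\mM$. By (a) and (b), there is $\theta>0$ such that
\begin{equation}\label{theta}
\phi\in\W_0(W),\ \ |\De\phi|\leq M,\ \ \|\De\phi\|_{L^1(W)}\leq\theta\quad\Longrightarrow\quad\sup|\phi|<\e.
\end{equation}
Choose a connected open set $A\Subset W$ with $M\mL(W\set A)\leq\theta/2$ and $\mL(Z\cap A)>0$. Choose $\zeta\in C_c^\infty(W)$ with $\zeta=1$ on $A$.

As $U(v,W)=W$, the support of $\zeta$ is covered by open sets $\mO_1,\dots,\mO_m$ for which there are $w_i\in\mM$ with $\E(w_i,\mO_i)<e$. Given $u\in\mM$ and $t\in(0,1)$, set
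\[
\bar u:=(1-t)u+\frac tm\sum_{i=1}^m w_i\in\mM.
\]
By \eqref{G} and \eqref{level}, there is $\kappa>0$ with
\begin{equation}\label{slack}
\G_{-e}+\kappa\leq\De\bar u\leq\G_e-\kappa\qquad\text{a.e.\ on }\supp\zeta.
\end{equation}
Since $\bar u\to u$ as $t\to0$, it is enough to approximate $\bar u$ by elements of $\mM\set\mA_\e$.

\smallskip
\noindent\emph{Step 2: the approximating sequence.} On $A$, write $\De\bar u=\G_{-e}+\lambda(\G_e-\G_{-e})$ with $0\leq\lambda\leq1$. Apply Lemma \ref{boxes} to $A$, $\lambda$ and $Z\cap A$. Let $B$ be an open ball containing $\overline W$. The compact set
\[
Q_k:=\overline B\set H_k
\]
is the disjoint union of the compact sets $P_k^+$, $P_k^-$ and $\overline B\set A$. The components of its complement are $H_k$ and $\R^n\set\overline B$. The function which equals $\pm2$ near $P_k^\pm$ and $0$ near $\overline B\set A$ is harmonic near $Q_k$. Hence Lemma \ref{runge} of the appendix yields a finite sum
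\[
f_k=\sum_i a_i\,\Phi(\cdot-y_i),\qquad y_i\in Z\cup(\R^n\set\overline B),
\]
such that
\begin{equation}\label{fk}
\pm f_k\geq1\ \text{ on }P_k^\pm,\qquad|f_k|\leq1/k\ \text{ on }W\set A.
\end{equation}
Define
\[
g_k:=\chi_A(\G_e-\G_{-e})\big(\chi_{\{f_k>0\}}-\lambda\big),\qquad\psi_k:=\Phi*g_k,\qquad u_k:=\bar u+\zeta\psi_k.
\]
On $A$, the functions $\chi_{\{f_k>0\}}$ and $\chi_{P_k^+}$ differ only within $H_k$. Thus $g_k\wstar0$, and $\psi_k\to0$ in $C^1_{\mathrm{loc}}(\R^n)$ by (a). In particular $u_k\to\bar u$. We have
\[
\De u_k=\De\bar u+g_k+2\,\D\zeta\cdot\D\psi_k+\psi_k\De\zeta.
\]
The last two terms vanish on $A$ and outside $\supp\zeta$, and they tend to zero uniformly. Consequently
\begin{equation}\label{bang}
\De u_k=\G_e\ \text{ on }A\cap\{f_k>0\},\qquad\De u_k=\G_{-e}\ \text{ on }A\cap\{f_k\leq0\},
\end{equation}
and \eqref{slack} shows that $u_k\in\mM$ for large $k$.

\smallskip
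\noindent\emph{Step 3: $u_k\notin\mA_\e$ for large $k$.} Let $w\in\mM$ agree with $u_k$ on $Z$, and put $\phi:=u_k-w\in\W_0(W)$. Then $\phi$ vanishes at all the poles $y_i$, so (b) gives
\[
\int_W f_k\,\De\phi=\sum_i a_i\,\phi(y_i)=0.
\]
By \eqref{bang} and \eqref{level}, $f_k\De\phi\geq0$ a.e.\ on $A$. Together with \eqref{fk}, this implies
\[
\int_{P_k^+\cup P_k^-}|\De\phi|\leq\int_A f_k\,\De\phi=-\int_{W\set A}f_k\,\De\phi\leq\frac{M\mL(W)}{k}.
\]
Therefore
\[
\|\De\phi\|_{L^1(W)}\leq\frac{M\mL(W)}k+M\mL(H_k)+\frac\theta2 .
\]
The right-hand side does not depend on $w$ and is below $\theta$ for large $k$. By \eqref{theta}, $u_k\notin\mA_\e$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\mathscr T$ be the family of all components of solid open sets and of members of $\mathscr C$. Call an open set \emph{improvable for $u$} if $u$ is not minimal on it. If $\E(u+\phi,\mO)<\E(u,\mO)$ with $\phi\in\W_0(\mO)$, then some component $\mO'$ of $\mO$ satisfies $\E(u,\mO')>\E(u+\phi,\mO)$. By (b), $\mO'$ is improvable for $u$. It therefore suffices to find $u_\infty\in\W_{u_0}(\Om)$ for which no member of $\mathscr T$ is improvable.

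\smallskip
\noindent\emph{Step 1: an ordering.} Consider pairs $(v,V)$ with $v\in\W_{u_0}(\Om)$ and $V\sub\Om$ open. The set
\[
\mS(v,V):=\big\{u\in v+\W_0(V):\E(u,W)\leq\E(v,W)\text{ for all components $W$ of }V\big\}
\]
is compact and contains $v$. For $V=\emptyset$ it is $\{v\}$. We write
\[
(v',V')\preceq(v,V)\qquad\text{if }V'\sub V\text{ and }v'\in\mS(v,V).
\]
In this situation, let $u\in\mS(v',V')$ and let $W$ be a component of $V$. Then $\De u=\De v'$ a.e.\ on $W\set V'$, and $W\cap V'$ is a union of components of $V'$. Hence
\begin{equation}\label{mono}
\E(u,W)\leq\E(v',W)\leq\E(v,W).
\end{equation}
It follows that $\mS(v',V')\sub\mS(v,V)$ and that $\preceq$ is transitive.

We call $(v,V)$ \emph{admissible} if, for every $u\in\mS(v,V)$, all members of $\mathscr T$ which are improvable for $u$ are contained in $V$. The pair $(u_0,\Om)$ is admissible. Our goal is an admissible pair with $V=\emptyset$.

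\smallskip
\noindent\emph{Step 2: if $(v,V)$ is admissible and $V\neq\emptyset$, there is an admissible $(v',V')\preceq(v,V)$ with $V'\neq V$.} Fix a component $W$ of $V$, and write $e$, $\mM$, $U$ for $e(v,W)$, $\mM(v,W)$, $U(v,W)$. We distinguish two cases.

If $U\neq W$, let $v'$ be any element of $\mM$ and let $V':=(V\set W)\cup U$.

If $U=W$, let $V':=V\set W$. Let $\mathscr Z$ be the countable family consisting of the balls in $W$ with rational centre and radius, and of those sets $W\set\mO$ which have positive measure, where $\mO$ is a component of a member of $\mathscr C$. By Proposition \ref{generic} and Baire's theorem, we may choose $v'\in\mM$ with property \eqref{UC} for every $Z\in\mathscr Z$.

In both cases $(v',V')\preceq(v,V)$ and $V'\neq V$. To check admissibility, let $u\in\mS(v',V')$, and suppose that $\mO\in\mathscr T$ and $\phi\in\W_0(\mO)$ satisfy $\E(u+\phi,\mO)<\E(u,\mO)$. As $u\in\mS(v,V)$, we have $\mO\sub V$. Since $\mO$ is connected, either $\mO\sub V\set W\sub V'$, as required, or $\mO\sub W$. Assume the latter. By \eqref{mono}, $\E(u,W)\leq\E(v',W)=e$. So the function
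\[
w:=v+\chi_W(u-v)+\phi,
\]
which equals $u+\phi$ on $W$, satisfies
\begin{equation}\label{w}
w\in\mM\qquad\text{and}\qquad\E(w,\mO)<e.
\end{equation}
In the first case, this shows that $\mO\sub U\sub V'$.

In the second case we derive a contradiction. Here $u=v'$ on $W$, so that $w=v'+\phi$. The set $W\set\mO$ has positive measure, since otherwise \eqref{w} would give $\E(w,W)<e$. We claim that it contains some $Z\in\mathscr Z$. This is clear if $\mO$ is a component of a member of $\mathscr C$. Suppose that $\mO$ is a component of a solid set $\mO^*$ and that $W\set\mO$ contains no ball. Then $\mO$ is dense in $W$, whence $W\sub\Om\cap\inter\overline{\mO^*}$ and $W\cap\mO^*=\mO$. By solidity, $W\set\mO$ is a nullset, which we have excluded. This proves the claim. Now $w=v'$ a.e.\ on $Z$, and \eqref{UC} forces $\phi=0$. This contradicts the choice of $\phi$.

\smallskip
\noindent\emph{Step 3: conclusion.} Enumerate the balls with rational centre and radius as $(B_j)_{j=1}^\infty$, and set
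\[
\mu(V):=\sum_{j\,:\,B_j\sub V}2^{-j}.
\]
For open sets $V'\subsetneq V$ we have $\mu(V')<\mu(V)$. Start from $(v_1,V_1):=(u_0,\Om)$. Given $(v_k,V_k)$, let $m_k$ be the infimum of $\mu(V)$ over all admissible $(v,V)\preceq(v_k,V_k)$, and choose such a pair $(v_{k+1},V_{k+1})$ with $\mu(V_{k+1})\leq m_k+1/k$.

The sets $\mS(v_k,V_k)$ are nested, compact and non-empty. Choose $u_\infty$ in their intersection and let $V_\infty:=\inter\bigcap_kV_k$. Then $(u_\infty,V_\infty)\preceq(v_k,V_k)$ for all $k$. This pair is admissible. Indeed, a member of $\mathscr T$ which is improvable for some $u\in\mS(u_\infty,V_\infty)$ lies in every $V_k$, and being open, it lies in $V_\infty$.

If $V_\infty\neq\emptyset$, Step 2 gives an admissible $(v',V')\preceq(u_\infty,V_\infty)$ with $\mu(V')<\mu(V_\infty)$. However,
\[
\mu(V')\geq m_k\geq\mu(V_{k+1})-1/k\geq\mu(V_\infty)-1/k\qquad\text{for all }k,
\]
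a contradiction. Thus $V_\infty=\emptyset$, and no member of $\mathscr T$ is improvable for $u_\infty$.

Finally, \eqref{closure} follows from minimality on the solid set $\Om\cap\inter\overline\mO$, which contains $\mO$, because $\De\phi=0$ a.e.\ outside $\mO$.
\end{proof}

The proof of Theorem \ref{structure} rests on duality. For $f\in L^1(\Om)$ and $t\geq0$ we set
\[
S_t(f):=\int_\Om\big(\G_tf^+-\G_{-t}f^-\big).
\]
This is the maximum of $\int_\Om fg$ over the set $I_t:=\{g:\G_{-t}\leq g\leq\G_t\text{ a.e.}\}$.

\begin{lemma}\label{duality}
Let $u_0\in\W(\Om)$ and $t\geq0$. Then $e_\infty>t$ if and only if some harmonic $f\in L^2(\Om)$ satisfies $\int_\Om f\De u_0>S_t(f)$. Moreover, there are harmonic functions $f_k\in L^2(\Om)$ with $\|f_k\|_{L^1(\Om)}=1$ such that, for all $w\in\W_{u_0}(\Om)$,
\begin{equation}\label{hamilton}
\int_\Om\Big(f_k^+(\G_{e_\infty}-\De w)+f_k^-(\De w-\G_{-e_\infty})\Big)=S_{e_\infty}(f_k)-\int_\Om f_k\,\De u_0\leq\frac1k.
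\end{equation}
\end{lemma}

\begin{proof}
The infimum $e_\infty$ is attained. By (b) and \eqref{level}, $e_\infty>t$ therefore means that $I_t$ is disjoint from $\De u_0+\De W_0^{2,2}(\Om)$. In $L^2(\Om)$, the former set is convex and weakly compact, and the latter is a closed affine subspace. They are disjoint if and only if they are strictly separated by some $f\in L^2(\Om)$. Such an $f$ must be orthogonal to $\De W_0^{2,2}(\Om)$, that is, harmonic. This proves the first statement.

The equality in \eqref{hamilton} holds by (c). If $e_\infty>0$, we obtain the inequality by letting $t\nearrow e_\infty$, since $S_{e_\infty}(f)-S_t(f)\leq(e_\infty-t)\|f\|_{L^1}/c$. If $e_\infty=0$, we take $f_k$ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Write $e:=e_\infty(u_0)$ and let $f_k$ be as in Lemma \ref{duality}.

(I) By the interior estimates for harmonic functions, a subsequence of $(f_k)$ converges locally uniformly to a harmonic function $f_\infty$. By Fatou's lemma, $f_\infty\in L^1(\Om)$. Choose $w\in\W_{u_0}(\Om)$ and a compact $K\sub\Om$ with $\beta:=\E(w,\Om\set K)<e$. Then \eqref{hamilton} and \eqref{G} give
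\[
c\,(e-\beta)\int_{\Om\set K}|f_k|\leq\frac1k+C\int_K|f_k|
\]
with $C$ independent of $k$. As $\|f_k\|_{L^1}=1$, the integrals $\int_K|f_k|$ cannot tend to zero along the subsequence. Hence $f_\infty\not\equiv0$. Since $f_\infty$ is real analytic and $\Om$ is connected, $\Gamma_\infty$ is a nullset.

If $w$ is any global minimiser, the integrand in \eqref{hamilton} is non-negative. Fatou's lemma then shows that
\begin{equation}\label{formula}
\De w=\G_e\ \text{ a.e.\ on }\{f_\infty>0\},\qquad\De w=\G_{-e}\ \text{ a.e.\ on }\{f_\infty<0\}.
\end{equation}
This is \eqref{rep}. It determines $\De w$, so by (b) there is only one global minimiser $u_\infty$. If $\phi\in\W_0(\mO)$ and $\E(u_\infty+\phi,\mO)\leq\E(u_\infty,\mO)$, then $u_\infty+\phi$ is a global minimiser too, so $\phi=0$. Thus $u_\infty$ is a second order absolute minimiser.

(II) By the implicit function theorem, $\G_{\pm e}\in C^2(\Om)$. The claim follows from \eqref{formula} and interior Schauder theory.

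(III) Let $h_p:=|\F(\cdot,\De u_p)|$. For $t>e$ and $p>q>1$,
\[
\int_{\{h_p>t\}}h_p^q\leq t^q\big(\|h_p\|_{L^p(\Om)}/t\big)^p\longrightarrow0\qquad\text{as }p\to\infty.
\]
Hence $(h_p-e)^+\to0$ in $L^q(\Om)$. Let $\gamma_p\in I_e$ be the truncation of $\De u_p$ to the interval $[\G_{-e},\G_e]$. Then $|\De u_p-\gamma_p|\leq(h_p-e)^+/c$, so $\De u_p-\gamma_p\to0$ in $L^q(\Om)$ for all $q<\infty$. By (c), every weak* cluster point of $(\gamma_p)$ lies in $I_e\cap(\De u_0+\De W_0^{2,2}(\Om))$, and so equals $\De u_\infty$ by (I). By \eqref{formula},
\[
\int_\Om|\De u_\infty-\gamma_p|=\int_\Om\sgn(f_\infty)\,(\De u_\infty-\gamma_p)\longrightarrow0.
\]
As the $\gamma_p$ are uniformly bounded, $\De u_p\to\De u_\infty$ in every $L^q(\Om)$. We conclude by (b) and the Calder\'on--Zygmund estimates.

(IV) Adding $\psi\in\W(\Om)$ to $u_0$ changes each of $e_\infty$ and $b_\infty$ by at most $\|\De\psi\|_{L^\infty}/c$. This proves openness. Note also that $b_\infty$ does not change at all if $\De\psi$ has compact support in $\Om$.

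For density, let $\tau>0$. Choose $k>2/\tau$ and a compact $K\sub\Om$ with $\int_K|f_k|>1/2$. Set $\tilde u_0:=u_0+\tau\,\Phi*(\chi_K\sgn f_k)$. Then \eqref{hamilton} gives $\int_\Om f_k\De\tilde u_0>S_e(f_k)$. By Lemma \ref{duality},
\[
e_\infty(\tilde u_0)>e\geq b_\infty(u_0)=b_\infty(\tilde u_0).
\]
Moreover, $\tilde u_0\to u_0$ in $\W(\Om)$ as $\tau\to0$.

Finally, suppose that $b_\infty(u_0)=e>0$. Take a global minimiser $u$, a ball $B\Subset\Om$ and $\tau\in(0,1)$, and set $\psi:=\Phi*(\chi_B\De u)$. By \eqref{F},
\[
\E(u-\tau\psi,\Om)\leq e\qquad\text{and}\qquad\E(u-\tau\psi,B)\leq(1-c^2\tau)\,e.
\]
On the other hand, $e_\infty(u_0-\tau\psi)\geq b_\infty(u_0-\tau\psi)=e$. So $u-\tau\psi$ is a global minimiser for the data $u_0-\tau\psi$, and it remains one when we add any small function in $C_c^\infty(B)$. Letting $\tau\to0$ completes the proof.
\end{proof}

For Corollary \ref{cor} we must make the Laplacian of the data small near the boundary. In \cite{KM1} this is done with the square of the distance function, which is too rough for our purposes when $\p\Om$ is only $C^1$. We work on one Whitney ball at a time instead.

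\begin{proof}[Proof of Corollary \ref{cor}]
Let $g:=\De u_0$. We construct $\phi\in\W_0(\Om)$ with $\De\phi-g=o(1)$. Here and below, $o(\cdot)$ refers to $d(x)\to0$ and is uniform in all other variables. The competitor $u_0-\phi$ then shows that $b_\infty=0$.

Take a Whitney partition of unity (see \cite[Ch.\ VI]{St}). It consists of points $x_j\in\Om$, with $d_j:=d(x_j)$, and functions $\zeta_j\in C_c^\infty(\mB_{d_j/4}(x_j))$ such that $\sum_j\zeta_j=1$ on $\Om$ and $|\D^m\zeta_j|\leq Cd_j^{-m}$ for $m\leq2$. The balls $\mB_{d_j/4}(x_j)$ form a locally finite family with bounded overlap. Let $z_j\in\p\Om$ be a point nearest to $x_j$, let $\nu_j$ be the outer unit normal at $z_j$, and let $g_j$ be the average of $g$ over $B_{x_j}$. Set
\[
\ell_j(x):=(x-z_j)\cdot\nu_j,\qquad p_j:=\tfrac12\,g_j\,\ell_j^2,\qquad\psi_j:=\Phi*\big(\chi_{B_{x_j}}(g-g_j)\big).
\]
Then $\De(p_j+\psi_j)=g$ on $B_{x_j}$. Since $g-g_j$ has mean zero on $B_{x_j}$, we may replace $\Phi$ by $d_j^{2-n}\Phi(\cdot/d_j)$ in the definition of $\psi_j$. H\"older's inequality, \eqref{VMO} and the boundedness of $g$ now give
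\begin{equation}\label{psi}
|\psi_j|+d_j|\D\psi_j|\leq Cd_j^2\Big(\fint_{B_{x_j}}|g-g_j|^{2n}\Big)^{1/(2n)}=o(d_j^2)\qquad\text{on }B_{x_j}.
\end{equation}

Suppose that $x\in\supp\zeta_j\cap\supp\zeta_k$. Then $d_j$ and $d_k$ are comparable to $d(x)$, and $\mB_{d(x)/5}(x)\sub B_{x_j}\cap B_{x_k}$. So \eqref{VMO} implies $g_j-g_k=o(1)$. We also have $|x-z_j|+|x-z_k|\leq Cd(x)$. As $\p\Om$ is compact and $C^1$, it follows that $\nu_j-\nu_k=o(1)$ and $(z_k-z_j)\cdot\nu_k=o(d(x))$. Hence $\ell_j(x)-\ell_k(x)=o(d(x))$, and
\begin{equation}\label{pj}
|p_j-p_k|+d\,|\D(p_j-p_k)|=o(d^2)\qquad\text{at }x.
\end{equation}

Let $\phi:=\sum_j\zeta_j(p_j+\psi_j)$. Since $\sum_j\D\zeta_j=0$ and $\sum_j\De\zeta_j=0$, we have on $\supp\zeta_k$
\[
\De\phi-g=\sum_j\Big(2\,\D\zeta_j\cdot\D(p_j-p_k+\psi_j)+(p_j-p_k+\psi_j)\,\De\zeta_j\Big).
\]
By \eqref{psi} and \eqref{pj}, this is bounded and is $o(1)$. Moreover, $|\phi|\leq Cd^2$ and $|\D\phi|\leq Cd$ on $\Om$.

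Choose $\eta_r\in C_c^\infty(\Om)$ with $\eta_r=1$ on $\{d>r\}$ and $|\D^m\eta_r|\leq Cr^{-m}$ for $m\leq2$. Then $\De(\eta_r\phi)\to\De\phi$ boundedly a.e.\ as $r\to0$. By (c), $\phi\in W_0^{2,2}(\Om)$, and by (b), $\phi\in\W_0(\Om)$. Thus $b_\infty=0$.

If $e_\infty>0$, Theorem \ref{structure} applies. If $e_\infty=0$, every global minimiser is harmonic, hence unique by (b) and trivially absolute.
\end{proof}

It remains to verify the examples.

\begin{proof}[Proof of Theorem \ref{failure}]
(I) In both domains $0<x_2<2$, and
\[
\De u_0=\sgn(x_1)\,(1-x_2/2).
\]
The function $h(x):=x_1x_2|x|^{-n-2}$ is harmonic away from the origin. For $\e>0$, its translate $h_\e(x):=h(x_1,x_2+\e,x_3,\dots,x_n)$ is harmonic near $\overline\Om$. In $\Om$ it has the sign of $x_1$ and satisfies $|h_\e|\leq|x|^{-n}$. Hence every $w\in\W_{u_0}(\Om)$ satisfies
\[
\E(w,\Om)\int_\Om|h_\e|\geq\int_\Om h_\e\,\De w=\int_\Om h_\e\,\De u_0\geq\int_\Om|h_\e|-\frac12\int_\Om|x|^{1-n}.
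\]
Now $h$ is homogeneous of degree $-n$, and $\Om$ contains a truncated open cone with vertex $0$. So $\int_\Om|h_\e|\to\infty$ as $\e\to0$, by Fatou's lemma. It follows that $e_\infty=1$ and that $u_0$ is a global minimiser.

As $\E(u_0,\mO)<1$ for every open $\mO\Subset\Om$, we have $U(u_0,\Om)=\Om$. For the same reason, $\mM:=\mM(u_0,\Om)$ contains small compactly supported perturbations of $u_0$. Being convex, $\mM$ has no isolated points. By Proposition \ref{generic} and Baire's theorem, uncountably many $u\in\mM$ satisfy \eqref{UC} for all rational balls $Z\sub\Om$.

Take such a $u$, and suppose that $\E(u+\phi,\mO)<\E(u,\mO)$ with $\mO$ open and $\phi\in\W_0(\mO)$. Then $u+\phi\in\mM$ and $\phi\neq0$. By \eqref{UC}, $\mO$ is dense in $\Om$, and so is not compactly contained in it. Nor is $\mO$ solid, for then it would have full measure and we would obtain $\E(u+\phi,\Om)<1$.

Suppose finally that $u\in\mM$ and $\De u=\sgn(f)$ with $f\in L^1(\Om)$ harmonic. As $\Om$ is convex, $f$ is the $L^1$ limit of its dilates about an interior point, which are harmonic near $\overline\Om$. By (c),
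\[
\int_\Om|f|=\int_\Om f\,\De u=\int_\Om f\,\De u_0\leq\int_\Om|f|\,(1-x_2/2).
\]
Thus $f=0$ and $\De u=0$, contradicting $e_\infty=1$.

\smallskip
(II) Let $B:=\mB_{1/2}(0)$ and $A:=\Om\set\overline B$. The set $X$ of all $g\in L^\infty(\Om)$ with $|g|\leq1$ and $g=0$ on $B$ is compact and metrisable in the weak* topology. For $\e>0$ let
\[
X_\e:=\Big\{g\in X:\text{ some }\phi\in\W_0(\Om)\text{ satisfies }|g-\De\phi|\leq1\text{ and }\sup_A|\phi|\geq\e\Big\}.
\]
This set is closed by (a)--(c). We show that it has empty interior.

Given $g\in X$, apply Lemma \ref{boxes} with $\lambda=(1+g)/2$ and $Z=A$. The compact set $\overline B\cup P_k^+\cup P_k^-$ has connected complement. So Lemma \ref{runge}, with poles outside $\overline\Om$, gives functions $f_k$ harmonic near $\overline\Om$ such that $\pm f_k\geq1$ on $P_k^\pm$ and $|f_k|\leq1/k$ on $B$. Then $g_k:=\chi_A\sgn(f_k)\wstar g$.

Suppose that $g_k\in X_\e$ for infinitely many $k$, with corresponding functions $\phi_k$. Then $|\De\phi_k|\leq2$ and $f_k\De\phi_k\geq0$ on $A$, while $\int_\Om f_k\De\phi_k=0$. Therefore
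\[
\int_A|\De\phi_k|\leq\frac{2\mL(B)}k+2\mL(H_k)\longrightarrow0.
\]
A subsequence of $(\phi_k)$ converges uniformly to a function which is harmonic on $\R^n\set\overline B$ and zero outside $\overline\Om$. By analyticity it vanishes on $A$, contradicting $\sup_A|\phi_k|\geq\e$. So $g_k\notin X_\e$ for large $k$, as required.

By Baire's theorem, some $g\in X$ lies in no $X_\e$. Set $u_0:=\Phi*g$, which is harmonic on $B$. By the choice of $g$,
\begin{equation}\label{rigid}
w\in\W_{u_0}(\Om),\ \ \E(w,\Om)\leq1\quad\Longrightarrow\quad w=u_0\ \text{ on }A.
\end{equation}
If $e_\infty<1$, we could violate \eqref{rigid} by perturbing a minimiser within $A$. Hence $e_\infty=1$.

Let $\phi\in\W_0(\mO)$ satisfy $\E(u_0+\phi,\mO)\leq\E(u_0,\mO)$. Then $\phi=0$ on $A$ by \eqref{rigid}, and so
\[
\E(u_0+\phi,\mO)\geq\E(u_0,\mO\cap A)=\E(u_0,\mO).
\]
Thus $u_0$ is a second order absolute minimiser. If $w\in\W_{u_0}(\Om)$ is another one, then $w-u_0$ vanishes outside $B$ by \eqref{rigid}, and hence belongs to $\W_0(B)$. Minimality on $B$ gives $\E(w,B)\leq\E(u_0,B)=0$. So $\De(w-u_0)=0$ a.e., and $w=u_0$.
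\end{proof}

\section*{Appendix: Runge approximation with prescribed poles}

Runge's theorem for harmonic functions is classical; see e.g.\ \cite[Ch.\ 2]{AG}. We need to place the poles in a prescribed measurable set, and so we include the standard duality argument in this form.

\begin{lemma}\label{runge}
Let $Q\sub\R^n$ be compact, and let $Y\sub\R^n\set Q$ be a measurable set which meets every component of $\R^n\set Q$ in a set of positive measure. Then every function $h$ which is harmonic near $Q$ is a uniform limit on $Q$ of finite linear combinations of the functions $\Phi(\cdot-y)$, $y\in Y$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a finite signed measure on $Q$ which annihilates all these functions. By the Hahn--Banach and Riesz theorems, it suffices to show that $\int_Qh\,d\sigma=0$. The potential $\Phi*\sigma$ is real analytic on $\R^n\set Q$ and vanishes on $Y$. Hence it vanishes on every component of $\R^n\set Q$. Choose a smooth cut-off function $\zeta$ which equals $1$ near $Q$ and is compactly supported in the domain of $h$. Then $\zeta h=\Phi*\De(\zeta h)$, and the support of $\De(\zeta h)$ is disjoint from $Q$. Fubini's theorem gives
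\[
\int_Qh\,d\sigma=\int_{\R^n}(\Phi*\sigma)\,\De(\zeta h)=0.\qedhere
\]
\end{proof}

\end{document}
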